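\documentclass[aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Exact Ground States and Magnetic Response of Bose-Einstein Condensates with Spin 3 and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact ground states of a single-mode spin-$f$ Bose-Einstein condensate are obtained for every integer $f\ge3$ on an open set of scattering lengths, outside the family solvable by dynamical symmetry. The solution holds for all atom numbers $N$ and all magnetic fields. The total spin is $(f-1)N$ at zero field, stays on this plateau up to a threshold, and then saturates in unit steps followed by one double step. For large $N$ the plateau state is exact throughout the interior of the mean-field $m=f-1$ phase, and nowhere outside that phase. The two adjacent sublevels, which are empty in mean-field theory, each hold $f/(f-1)$ atoms on average as $N\to\infty$.
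\end{abstract}

\pacs{03.75.Mn, 05.30.Jp}
\maketitle

A Bose-Einstein condensate (BEC) in an optical trap keeps the spin of its atoms as a dynamical variable~\cite{SK}. Collisions of spin-$f$ atoms are specified by $f+1$ scattering lengths, so the variety of magnetic ground states grows quickly with $f$. The condensation of chromium, erbium, and dysprosium, with $f=3$, 6, and 8, has made large spins physically relevant~\cite{atoms}. When all atoms share one orbital, their magnetism is a sharply defined many-body problem, whose exact solution shows correlations that are absent from mean-field theory (MFT).

This problem was solved for $f=1$ by Law {\it et al.}~\cite{Law} and Ho and Yip~\cite{HY}, and for $f=1,2$ in a magnetic field by Koashi and Ueda~\cite{KU,UK}. Van Isacker and Heinze~\cite{VH1} and Uchino {\it et al.}~\cite{Uchino} showed that the underlying dynamical symmetry extends to $f\ge3$ only under constraints on the scattering lengths, $f-2$ in number. Reference~\cite{VH1} left the unconstrained phase diagram as an open problem. Individual eigenstates that do not depend on the couplings have been found~\cite{VH2}, and the spin-3 phases have been mapped in MFT~\cite{DH,KaU}. To our knowledge, however, the saturated ferromagnet has been the only ground state known exactly, for general $N$ and $f\ge3$, on an open set of couplings. In this Letter we determine the ground state and its entire magnetic response on an open, $N$-independent set of unsaturated condensates, for every $f\ge3$. The main tool is a lower bound on the interaction energy that is uniform in $N$.

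We take the model of Ref.~\cite{KU} with $N\ge2$ atoms of integer spin $f\ge3$,
\begin{equation}
H=\sum_{i<l}\sum_{J=0,2,\dots,2f}g_JP_J^{(il)}-pF_z ,\qquad p\ge0 .
\end{equation}
Here $P_J^{(il)}$ projects atoms $i$ and $l$ onto spin $J$, and $\bm F=\sum_i\bm f_i$. The coupling $g_J$ is the scattering length $a_J$ times a positive factor common to all channels. We abbreviate $s=f(f+1)$ and $\nu=f-1$. In channel $J$ the operator $\bm f_i\cdot\bm f_l$ equals $X_J=J(J+1)/2-s$. We write $g_J=c_0+c_1X_J+\gamma_J$ with $\gamma_{2f}=\gamma_{2f-2}=0$, which is an invertible change of parameters. Up to a constant,
\begin{equation}
H=\frac{c_1}{2}\bm F^2+U-pF_z,\qquad
U=\sum_{i<l}\sum_{J\le2f-4}\gamma_JP_J^{(il)} .
\label{H}
\end{equation}
Dynamical symmetry requires $\gamma_J=0$ for all $J\ge2$. Let $W$ be the operator $U$ with $\gamma_J$ replaced by
\begin{equation}
R_J=(X_{2f}-X_J)(X_{2f-2}-X_J)>0 .
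\end{equation}
With $\kappa=\min_{J\le 2f-4}\gamma_J/R_J$ we have $U\ge\kappa W$. States annihilated by $W$ will be called zero modes. They contain no pair with $J\le2f-4$, so every $U$ annihilates them.

A family of zero modes is easy to write down. Let $b_j$ annihilate an atom with $m=f-j$, and let $n_j=b_j^\dagger b_j$. Then $F_+=\sum_ju_jb_j^\dagger b_{j+1}$ with $u_j^2=(j+1)(2f-j)$. Let $\Pi$ project onto the kernel of $F_+$, and let $\phi_k$ be the normalized Fock state with $n_0=N-k$ and $n_1=k$. For $0\le k\le N$ and $F=fN-k$, L\"owdin's formula~\cite{Lowdin} gives
\begin{equation}
\Psi_k\equiv\Pi\phi_k=\sum_{r=0}^k\frac{(-1)^r(2F+1)!}{r!\,(2F+r+1)!}F_-^rF_+^r\phi_k .
\label{Psi}
\end{equation}
Every pair in $\phi_k$ has spin projection at least $2f-2$, so $\phi_k$ is a zero mode. Since $W$ is rotationally invariant, so is $\Psi_k$. It is therefore an eigenstate for all couplings, with energy
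\begin{equation}
E=\frac{c_1}{2}F(F+1)-pF .
\label{E}
\end{equation}
From $F_+\phi_k=[2fk(N-k+1)]^{1/2}\phi_{k-1}$ we obtain its norm,
\begin{equation}
Z_{N,k}=\|\Psi_k\|^2={}_2F_1(-k,N-k+1;2F+2;2f).
\end{equation}

The state $\Psi_1$ vanishes, and in fact no bosonic state has spin $fN-1$. All other $\Psi_k$ are nonzero. To see this, put $x_j=\binom{2f}{j}^{-1/2}b_j^\dagger$, so that $[F_+,x_j]=jx_{j-1}$, and write $k=2k_2+3k_3$ with $k_2,k_3\ge0$. The state
\[
x_0^{N-k}(x_1^2-x_0x_2)^{k_2}(2x_1^3-3x_0x_1x_2+x_0^2x_3)^{k_3}|vac\rangle
\]
is annihilated by $F_+$ and has nonzero overlap with $\phi_k$.

The $\Psi_k$ are solvable states in the sense of Ref.~\cite{VH2}. They are counterparts of the yrast states of rotating scalar bosons~\cite{BP}, for which Hussein and Vorov also split the interaction into a solvable part and a nonnegative remainder~\cite{HV}. The new question here is whether they are ground states. This requires control of all spins below $\nu N$, which the antiferromagnetic term in Eq.~(\ref{H}) favors.

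That control comes from the following inequality. Every normalized state with total spin $F=\nu N-D$ and $D\ge1$ obeys
\begin{equation}
\langle W\rangle\ge\frac{\mu}{4}(2N-3)D,\qquad \mu=\frac{\nu(16f-33)}{4}.
\label{gap}
\end{equation}
To prove it we may take a state $\psi$ with $F_z=F$. We express $W$ through the quadrupole tensor $Q_{ab}=\sum_i(\frac12\{f_a,f_b\}-\frac s3\delta_{ab})_i$, as Diener and Ho did for the spin-3 mean-field energy~\cite{DH}. In $Q^2=\sum_{ab}Q_{ab}^2$, each atom contributes $2s^2/3-s/2$. Each ordered pair in channel $J$ contributes
\[
X_J^2+\frac{X_J}2-\frac{s^2}3=R_J+\beta X_J-X_{2f}X_{2f-2}-\frac{s^2}3 ,
\]
where $\beta=(2f-1)(2f-3)/2$ and $R_{2f}=R_{2f-2}=0$. Summing with $\sum_{i\ne l}\bm f_i\cdot\bm f_l=\bm F^2-Ns$ gives
\begin{equation}
2\langle W\rangle=\langle Q^2\rangle+\beta D(2\nu N+1-D)-\frac{q^2N^2}{6}-BN ,
\label{id}
\end{equation}
with $q=(2f-1)(f-3)\ge0$ and $B=(2f-1)(2f^2-f+3)/2$.

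We now bound $\langle Q^2\rangle$ from below, keeping the zero-point terms of order $N$. They are needed because they decide the case $D=1$. In terms of
\[
Q_0=\sum_i(3f_z^2-s)_i,\quad Q_1=\tfrac12\sum_i\{f_z,f_+\}_i,\quad Q_2=\tfrac12\sum_i(f_+^2)_i ,
\]
we have
\begin{align}
Q^2&=\tfrac16Q_0^2+\{Q_1,Q_1^\dagger\}+\{Q_2,Q_2^\dagger\}\nonumber\\
&\ge\tfrac16Q_0^2+\tfrac12Q_1Q_1^\dagger+\tfrac12[Q_1,Q_1^\dagger]+[Q_2,Q_2^\dagger].
\end{align}
For one atom, $[Q_1,Q_1^\dagger]=4m^3-2sm+m/2$ and $[Q_2,Q_2^\dagger]=2sm-2m^3-m$. The cubic terms cancel, and the last two terms above add up to $(s-3/4)F_z$. Next, $[F_+,Q_1^\dagger]=Q_0$ and $F_+\psi=0$. The inequality $\|(Q_1^\dagger-\lambda F_-)\psi\|^2\ge0$ thus reads $\langle Q_1Q_1^\dagger\rangle\ge2\lambda\langle Q_0\rangle-2\lambda^2F$. Using also $Q_0^2\ge2yQ_0-y^2$, we find
\begin{equation}
\langle Q^2\rangle\ge\Bigl(\frac y3+\lambda\Bigr)\langle Q_0\rangle-\frac{y^2}6+\Bigl(s-\frac34-\lambda^2\Bigr)F
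\label{Q2}
\end{equation}
for all real $y$ and $\lambda$. Finally, $(m-\nu)(m-\nu+1)\ge0$ for integer $m$, whence
\begin{equation}
\langle Q_0\rangle\ge qN-3(2f-3)D .
\label{Q0}
\end{equation}

We choose the nonnegative values $y=qF/\nu$ and $\lambda=f-3$. Equations (\ref{id}), (\ref{Q2}), and (\ref{Q0}) then combine to give
\[
2\langle W\rangle\ge4\beta ND-C_1N-C_2D+C_3D^2 ,
\]
where
\begin{gather*}
C_1=4f^2-\tfrac{15}4f-\tfrac94,\qquad C_2=4f^2-16f+\tfrac{63}4,\\
C_3=\tfrac43\nu^2-6\nu-\tfrac23-\tfrac{2}{3\nu^2}.
\end{gather*}
Here $4\beta-C_1=\mu$, and $C_3\ge-15/2$ for all integers $\nu\ge2$. Consequently
\begin{equation}
2\langle W\rangle-\mu\bigl(N-\tfrac32\bigr)D\ge(D-1)\bigl(C_1N-\tfrac{15}2D\bigr)+\tfrac18(f-3)(16f+29)D .
\end{equation}
The right side is nonnegative because $1\le D\le\nu N$ and $C_1\ge15\nu/2$. This proves Eq.~(\ref{gap}).

The multiplets of the $\Psi_k$ exhaust the zero modes. In algebraic language this is a known property of the tangent surface of a rational normal curve~\cite{OR}, and we give a direct proof. Let $K_{N,k}$ be the space of zero modes with $F=F_z=fN-k$. It vanishes for $k>N$ by Eq.~(\ref{gap}). We show by induction on $N$ that its dimension is at most one, which is clear for $N=2$.

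Let $N\ge3$ and $d=N-k\ge0$, and let $\psi\in K_{N,k}$ be normalized. The operator $T_r=\Pi b_r$ maps $K_{N,k}$ into $K_{N-1,k-r}$. Since $b_j\psi\propto F_+^jb_0\psi$, the vanishing of $T_0\psi,\dots,T_{r-1}\psi$ implies that every $b_j\psi$ contains only spins $\ge F-f+r$. By Bose symmetry, the mean square spin of $N-1$ of the atoms is $F(F+1)(1-2/N)+s$. This must then be at least $(F-f+r)(F-f+r+1)$. With $F=\nu N+d$ we obtain, for $r\ge1$,
\begin{equation}
2\nu[(r-1)N+d+1]\le(r+1)(2f-r).
\label{jump}
\end{equation}
For $r=2$ this fails, so $T_0\psi$ and $T_1\psi$ never both vanish. For $r=1$ it fails when $d\ge2$, so $T_0$ is injective there. For $d=0$ we have $T_0\psi\in K_{N-1,N}=\{0\}$, so $T_1$ is injective.

It remains to treat $d=1$. Suppose $T_0\psi=0$, so that $b_0\psi=F_-\xi$ for some $\xi$ with $F_z=F-f+1$. Applying $\Pi F_+$ gives $u_0T_1\psi=-2(F-f+1)\Pi\xi$. Applying $\Pi b_1$, and using $\Pi b_0=\Pi b_0\Pi$, gives $T_0T_1\psi=u_0T_0\Pi\xi$. Hence $T_0T_1\psi$ is a negative multiple of itself and vanishes. The nonzero vector $T_1\psi\in K_{N-1,N-2}$ is thus also annihilated by $T_0$. Repeating the step leads to a nonzero vector of $K_{2,1}=\{0\}$, a contradiction. In every case $K_{N,k}$ embeds in one of the spaces for $N-1$ atoms, which completes the induction.

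We now turn to the ground state. The search can be restricted to $F_z=F$, since $p\ge0$. Let $E_*$ be the energy of $\Psi_N$, whose spin is $\nu N$. An eigenstate with $F=F_z=\nu N-D$ satisfies
\begin{equation}
E-E_*=\langle U\rangle-(c_1\nu N-p)D+\frac{c_1}{2}D(D-1).
\label{dE}
\end{equation}
We treat two regimes in turn.

{\em (a) $c_1>0$, all $\gamma_J>0$, and any $N$} --- By Eqs.~(\ref{gap}) and (\ref{dE}), every state with $D\ge1$ lies above $E_*$ if
\begin{equation}
p>p_*\equiv c_1\nu N-\frac{\kappa\mu}{4}(2N-3).
\label{pstar}
\end{equation}
For $D\le0$ we use $U\ge0$, with equality only on the multiplets of the $\Psi_k$. It therefore suffices to minimize Eq.~(\ref{E}) over $k=0,2,3,\dots,N$. For $p>p_*$ the exact ground state is $\Psi_{fN-F}$, where
\begin{equation}
F=\begin{cases}
\nu N, & p/c_1<\nu N+1,\\
L, & L<p/c_1<L+1,\quad \nu N<L\le fN-3,\\
fN-2, & fN-2<p/c_1<fN-\frac12,\\
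fN, & p/c_1>fN-\frac12 ,
\end{cases}
\label{stair}
\end{equation}
and $L$ is an integer. The ground state is unique, apart from the crossings at the steps and the rotational degeneracy at $p=0$. Since $p_*<c_1\nu N$, every step in Eq.~(\ref{stair}) is exact for arbitrary positive $c_1$ and $\gamma_J$. Moreover, $p_*<0$ for all $N\ge2$ whenever
\begin{equation}
0<c_1<\frac{16f-33}{32}\min_{J\le2f-4}\frac{\gamma_J}{R_J}.
\label{open}
\end{equation}
On this set Eq.~(\ref{stair}) is the complete magnetic response, down to zero field.

Condition (\ref{open}) is open in the space of all $f+1$ scattering lengths and does not involve $N$. It is unchanged by a common shift or positive rescaling of the $a_J$. It can therefore be met with nearly equal scattering lengths, the regime that motivates the single-mode model. The zero-field ground state is spontaneously but only partially magnetized. This has no analog for $f=1,2$, where the generic zero-field spin is either saturated or of order one~\cite{KU,VH1}.

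{\em (b) Arbitrary couplings and large $N$} --- The constant in Eq.~(\ref{open}) is not optimal, but the true extent of the plateau can be found as $N\to\infty$. We fix $c_1$, the $\gamma_J$, and $h=p/N$. A product state $\zeta^{\otimes N}$ has energy $N^2e(\zeta)+O(N)$, where
\begin{equation}
e(\zeta)=\frac{c_1}2|\langle\bm f\rangle|^2+\frac12\sum_J\gamma_J\|P_J\,\zeta\otimes\zeta\|^2-h\langle f_z\rangle .
\end{equation}
Let $\zeta_*$ be the spinor with $m=\nu$, so that $E_*=N^2e(\zeta_*)+O(N)$. The mean-field $m=\nu$ phase is the set of parameters for which $\zeta_*$ minimizes $e$. Outside this set a product state lies below $\Psi_N$ for large $N$. We call a point interior if $\zeta_*$ remains a minimizer under all small changes of $c_1$ and the $\gamma_J$. We show that at every interior point $\Psi_N$ is the exact ground state for all sufficiently large $N$, and the only one with $F_z=F$.

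Put $\eta=c_1\nu-h$. To second order in the amplitudes $\zeta_j$ of the levels $j\ne1$, with $\zeta_1>0$,
\begin{equation}
e-e(\zeta_*)=\frac{c_1}2|u_0\zeta_0^*+u_1\zeta_2|^2+\eta(|\zeta_0|^2-|\zeta_2|^2)+\sum_{j\ge3}\epsilon_j|\zeta_j|^2 ,
\label{hess}
\end{equation}
where
\[
\epsilon_j=v_j-(j-1)\eta,\qquad v_j=2\sum_J\gamma_J\langle f,\nu;f,f-j|J,2f-1-j\rangle^2 .
\]
The first term of Eq.~(\ref{hess}) vanishes for $\zeta_2=-t\zeta_0^*$, where $t=u_0/u_1=[f/(2f-1)]^{1/2}<1$. Minimality thus requires $\eta\ge0$ and $\epsilon_j\ge0$. These inequalities are strict at an interior point, because $c_1$ can be varied.

Consider the nonnegative function
\[
\tilde e=e-e(\zeta_*)+|\langle f_+\rangle|^2+\min(\langle f_z\rangle,0)^2 .
\]
Its quadratic part at $\zeta_*$ is positive definite, and it has no other zero. Indeed, $e$ is linear in the couplings, so at an interior point every minimizer has $|\langle\bm f\rangle|=\nu$ and $P_J\zeta\otimes\zeta=0$ for $J\le2f-4$. For a single atom in such a state, the $N^2$ terms of Eq.~(\ref{id}) give $\sum_{ab}\langle Q_{ab}\rangle^2=q^2/6$, and hence $\langle Q_0\rangle\le q$. A zero of $\tilde e$ also has $\langle f_z\rangle=\nu$, so Eq.~(\ref{Q0}) holds with equality. Only $m=\nu$ and $m=\nu-1$ can then be occupied, which forces $\zeta=\zeta_*$. By compactness, $\tilde e\ge c(1-|\zeta_1|^2)$ for some $c>0$.

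Now let $\psi_N$ be any sequence of normalized eigenstates with $F_z=F$ and $E\le E_*$. Define the probability measure $d\omega\propto|\langle\zeta^{\otimes N}|\psi_N\rangle|^2d\zeta$. The one- and two-atom density matrices of $\psi_N$ differ in trace norm from the $\omega$ averages of the corresponding product states by at most a constant, depending only on $f$, divided by $N$~\cite{CKMR}. Together with $E\le E_*$ and $\langle F_x^2+F_y^2+(F_z-F)^2\rangle=F$, this gives $\int\tilde e\,d\omega=O(1/N)$. The depletion $\langle N-n_1\rangle$ is therefore bounded, and so is $D$, the eigenvalue of $\sum_j(j-1)n_j$.

Following Lewin {\it et al.}~\cite{LNSS}, we view $\psi_N$ as a vector in the Fock space of the modes $j\ne1$. There are finitely many modes and the depletion is bounded. A subsequence with constant $D$ thus converges in norm to a unit vector $\psi_\infty$ of finite mean occupation. On vectors with finitely many quanta, $F_-/\sqrt N\to u_0b_0+u_1b_2^\dagger$. Likewise $U/N\to\sum_{j\ge3}v_jn_j$, since $U$ contains no term that creates or annihilates two atoms with $j=1$. Introduce the Bose operators
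\[
\hat c=\frac{b_0+tb_2^\dagger}{\sqrt{1-t^2}},\qquad \hat d=\frac{b_2+tb_0^\dagger}{\sqrt{1-t^2}},
\]
which obey $n_0-n_2=\hat c^\dagger\hat c-\hat d^\dagger\hat d$. Testing $F_+\psi_N=0$ against such vectors gives $\hat d\psi_\infty=0$. Each $\psi_N$ is also an eigenvector of $U/N$, with eigenvalue at most $\eta D+O(1/N)$ by Eq.~(\ref{dE}). The same test shows that $\psi_\infty$ is an eigenvector of $\sum_{j\ge3} v_jn_j$ with eigenvalue at most $\eta D$. Since $D=-\langle\hat c^\dagger\hat c\rangle+\sum_{j\ge3}(j-1)\langle n_j\rangle$ in $\psi_\infty$, this means
\begin{equation}
\eta\langle\hat c^\dagger\hat c\rangle+\sum_{j\ge3}\epsilon_j\langle n_j\rangle\le0 .
\end{equation}
Up to a phase, $\psi_\infty$ is therefore the common vacuum of $\hat c$, $\hat d$, and the $b_{j\ge3}$,
\begin{equation}
\Omega=\sqrt{1-t^2}\sum_{l\ge0}(-t)^l|n_0=n_2=l\rangle .
\label{Omega}
\end{equation}
The normalized $\Psi_N$ form one such sequence. If there were a second eigenstate with $F_z=F$ and $E\le E_*$, orthogonal to $\Psi_N$, for infinitely many $N$, both would converge to multiples of $\Omega$ along a subsequence. This contradicts their orthogonality and proves the claim.

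For spin 3 the region in (b) is explicit. Here
\begin{gather*}
c_1=\frac{g_6-g_4}{11},\qquad \gamma_2=\frac{11g_2-18g_4+7g_6}{11},\qquad \gamma_0=\frac{11g_0-21g_4+10g_6}{11},
\end{gather*}
and $\kappa=\min(\gamma_0/210,\gamma_2/126)$. From $v_5=2\gamma_0/7$ and $v_6=25\gamma_2/42$, minimality of $\zeta_*$ requires $0\le\eta\le15\kappa$. This is also sufficient. With $x=|\langle\bm f\rangle|$, the $N^2$ terms of Eq.~(\ref{id}) give $\sum_JR_J\|P_J\zeta\otimes\zeta\|^2\ge\frac{15}2(4-x^2)$, so that
\[
e-e(\zeta_*)\ge\tfrac{15}4\kappa\max(4-x^2,0)+\tfrac{c_1}2(x-2)^2+\eta(x-2).
\]
The right side is nonnegative because $15\kappa\ge\eta$ and $2c_1\ge\eta\ge0$. The plateau state with $F=2N$ is thus exact at large $N$ for
\begin{equation}
2c_1-\min\Bigl(\frac{\gamma_0}{14},\frac{5\gamma_2}{42}\Bigr)<\frac pN<2c_1 ,
\end{equation}
and neither bound can be relaxed. At zero field the conditions are $c_1>0$, $\gamma_0>28c_1$, and $\gamma_2>84c_1/5$. This is the interior of the phase labeled F in Ref.~\cite{DH}.

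The Zeeman populations can be calculated on every step. Let $N\ge3$. By completeness, $\Psi_k$ is a superposition of states $|r\rangle$ with $0\le r\le\min(k,2f)$. In $|r\rangle$, the multiplet $\Psi_{k-r}$ of $N-1$ atoms, with spin $F_r=F-f+r$, is coupled with the last atom to $F=F_z$. Since $\Pi|r\rangle=|r\rangle$, its normalized amplitude is $\langle r|\phi_k\rangle/Z_{N,k}^{1/2}$. To evaluate it we use
\[
\phi_k=\sqrt{1-k/N}\,\phi'_k\otimes|f\rangle+\sqrt{k/N}\,\phi'_{k-1}\otimes|f-1\rangle ,
\]
where primes refer to $N-1$ atoms. The overlap of $\phi'_{k-r+l}$ with the $l$ times lowered member of the multiplet is nonnegative, with square
\[
Z_{N-1,k-r}\prod_{i=1}^l\frac{2f(k-r+i)(N-k+r-i)}{i(2F_r-i+1)} .
\]
Let $G_{rj}=\langle F_r,F-f+j;f,f-j|F,F\rangle$ and $\theta_r=r(2F_r-r+1)$. The condition $F_+|r\rangle=0$ gives $G_{r1}=-(\theta_r/2f)^{1/2}G_{r0}$. We thus obtain $\langle n_j\rangle=\sum_rw_rG_{rj}^2$, where $w_0=(N-k)Z_{N-1,k}/Z_{N,k}$ (zero for $k=N$) and, for $r\ge1$,
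\begin{equation}
w_r=\frac{Z_{N-1,k-r}}{Z_{N,k}}\,G_{r0}^2\,(2f)^{r-2}\binom kr\frac{(N-k+r-1)!}{(N-k)!}\,\frac{(2F_r-r)!}{(2F_r)!}\,[2f(N-k)-\theta_r]^2 .
\end{equation}

On the plateau the result becomes simple. Since $T_0\Psi_N=0$, we have $\|F_+b_0\Psi_N\|^2\ge2\nu(N-1)\|b_0\Psi_N\|^2$. As $F_+b_0\Psi_N=-u_0b_1\Psi_N$, it follows that
\[
\langle n_0\rangle\le\frac{f}{\nu}\,\frac{N}{N-1}.
\]
Also, $D=0$ implies $\langle n_0\rangle=\sum_{j\ge2}(j-1)\langle n_j\rangle$. By (a), the open set with $c_1>0$ and $0<\eta<\kappa\mu/2$ lies in the mean-field phase, so interior points exist for every $f$. The argument of (b) then shows that the normalized $\Psi_N$ converge to $\Omega$ up to phases. Hence $\liminf\langle n_2\rangle\ge t^2/(1-t^2)=f/\nu$. These three relations force
\begin{equation}
\lim_{N\to\infty}\langle n_0\rangle=\lim_{N\to\infty}\langle n_2\rangle=\frac f{f-1},\qquad \lim_{N\to\infty}\langle n_{j\ge3}\rangle=0 .
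\end{equation}
The sublevels $m=f$ and $m=f-2$, which are empty in MFT, therefore share the two-mode squeezed state (\ref{Omega}). Its squeezing depends on neither the field nor the scattering lengths. For spin 3 each of the two sublevels holds $3/2$ atoms on average.

In summary, a single-mode BEC of any integer spin $f\ge3$ has an open set of scattering lengths on which its ground state is known exactly for all $N$ and all fields. The response consists of a plateau at $F=(f-1)N$, a sequence of unit steps, and a final step of two. For large $N$ the plateau state is exact in the largest region that MFT permits, apart from its boundary. These results concern ground states and do not give the full spectrum. They assume contact interactions and a linear Zeeman term, as in Ref.~\cite{KU}. The scattering lengths of $^{52}$Cr quoted in Ref.~\cite{DH} give $\gamma_2<0$, so that atom lies outside the solved region.

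\end{document}
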